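\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\hat{\mathbb{G}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Fr}{\mathbf{F}}
\newcommand{\ul}{\underline}
\newcommand{\BPn}[1]{BP\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}

\newtheoremstyle{thmstyle}{\topsep}{0.5em}{}{}{\bfseries}{:}{0.5em}{}
\theoremstyle{thmstyle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ithm}{Theorem}

\title{Multiplicative cocycles and the spaces of $\BPn{n}$}
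\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the mod $p$ homology Hopf algebras and the integral homology groups of the spaces in the $\Omega$-spectrum of $\BPn{n}$ beyond the range of Wilson's splitting theorem, at every prime and every height. The mod $p$ homology of an even space is an amalgam of the functions on a scheme of multiplicative cocycles with an explicit quotient of the homology of an Eilenberg--Mac Lane space. The cocycle scheme is exactly what survives when the odd cohomology classes and their Steenrod closure are killed. This answers a question of Hughes, Lau, and Peterson.
\end{abstract}

\maketitle

\section{Introduction}

The $\sigma$-orientation of Ando, Hopkins, and Strickland~\cite{AHS} rests on an identification of $\spec H_* BU\langle 2l\rangle$, for $l \le 3$, with a scheme of symmetric multiplicative $2$-cocycles in $l$ variables. Hughes, Lau, and Peterson~\cite{HLP} studied this scheme for larger $l$ at the prime $2$. There the identification fails, since odd cohomology appears, but their machine calculations suggested that it is restored by deleting the Steenrod closure of the odd classes. They traced the patterns they saw to the summand $\BPn{1}$ of connective $K$-theory, and they asked what $\spec H_* \Omega^{\infty - k} \BPn{n}$ represents in general.

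Put $\nu = 1 + p + \cdots + p^n$. When $k \le 2\nu$, Wilson~\cite{W2} showed that $\Omega^{\infty-k}\BPn{n}$ is a factor of $\Omega^{\infty-k}BP$. Its homology is then torsion-free and is governed by the Hopf ring of Ravenel and Wilson~\cite{RW,BJW}. The subject of this paper is the range $k > 2\nu$, where torsion and odd classes are present.

Fix a prime $p$, an integer $n \ge 0$, and any polynomial generators $v_j$ of $BP_*$. Write $v_0 = p$ and
\[M = \BPn{n} = BP/(v_{n+1}, v_{n+2}, \ldots), \qquad d = \sum_{j=0}^n (2p^j - 1), \qquad Q = Q_0 \cdots Q_n,\]
where the $Q_j$ are the Milnor primitives. There are reductions $\pi: BP \to M$ and $\rho: M \to H\F_p$, and an iterated connecting map $\partial: \Sigma^{-d} H\F_p \to M$. For a spectrum $X$, let $\ul{X}_k$ be the identity component of $\Omega^\infty \Sigma^k X$. Coefficients are $\F_p$ unless they are displayed. The maps $\pi$ and $\partial$ give two sub-Hopf algebras of $H_* \ul{M}_k$:
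\[R_k = \pi_* H_* \ul{BP}_k, \qquad T_k = \partial_* H_* K(\F_p, k-d),\]
the second being trivial if $k \le d$. We prove the following.

\begin{ithm}\label{main}
Let $k \ge 2$.
\begin{enumerate}
\item There is an isomorphism of Hopf algebras
\[H_* \ul{M}_k \cong R_k \otimes_{R_k \cap T_k} T_k.\]
The map $\rho$ identifies $T_k$ with the image of $Q_*: H_* K(\F_p, k-d) \to H_* K(\F_p, k)$. The intersection $R_k \cap T_k$ is described by the ideal of maximal minors of an explicit matrix (Theorem~\ref{thm:amalgam}).
\item If $k = 2l$, then $\spec R_k = \spec \F_p \times C^l(M)$, where $C^l(M)$ is the scheme of cocycles of Definition~\ref{def:cocycle}. The dual of $R_k$ is the quotient of $H^* \ul{M}_k$ by the smallest ideal that contains the odd classes and is closed under Steenrod operations. Moreover, $\OO(C^l(M)) \to H_*(\ul{M}_k; \Zp)$ is an isomorphism modulo torsion. If $k$ is odd, then $R_k$ is exterior on the suspended indecomposables of $R_{k-1}$.
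\item There is an equivalence of chain complexes
\[C_*(\ul{M}_k; \Zp) \simeq \mathbf{S} \otimes \bigotimes_{m \ge 1} \EE(m)^{\otimes c_{m,k}}.\]
Here $\mathbf{S}$ is a free graded module with the ranks of the free graded-commutative algebra on $\Sigma^k M_* \otimes \mathbb{Q}$. The free complex $\EE(m)$ has homology $\Zp$ in degree $0$ and, for each $j \ge 1$, a copy of $\Zp/pj$ in degree $mj$ if $m$ is even, or of $\Z/p$ in degree $(m+1)j-1$ if $m$ is odd. The multiplicities are given by
\[\sum_{m,k} c_{m,k} t^m y^k = (ty + t^2y^2)\, y^d \sum_{s, i \ge 0} (-1)^i h_i\, \lambda_{n+1+s+i},\]
where
\[\sum_i h_i z^i = \prod_{j=0}^n \frac{1}{1 - z y^{2p^j-1}}, \qquad \sum_r \lambda_r z^r = \frac{\prod_{i \ge 1} (1 + zy\,t^{2p^i})}{\prod_{i \ge 0}(1 - y^2 t^{2p^i})}.\]
\end{enumerate}
\end{ithm}

The proof turns the problem into commutative algebra. We first define the cocycle schemes and recall that the even-degree Dieudonn\'e module of $H_* \ul{X}_k$ is a homology theory in $X$. For $X = H\F_p$, the operations $Q_0, \ldots, Q_n$ act on this module as contractions with the rows of the matrix $(b_{i-j}^{p^j})$. The maximal minors of that matrix have generic depth, so its Eagon--Northcott complexes are exact. This collapses the Adams spectral sequence for $X = M$ and gives the mod $p$ statements. The minors still have generic depth when the first column is deleted. That second fact controls the Bocksteins, and it lets us split all of the torsion off the chains of an Eilenberg--Mac Lane space.

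\subsection{Earlier work}

For $n = 0$ the homology was found by Cartan~\cite{Cartan}, and the complexes $\EE(m)$ are his. For $n = 1$ the mod $p$ cohomology is due to Stong~\cite{Stong} and Singer~\cite{Singer}, and the Hopf ring to Hara~\cite{Hara}. Sinkinson~\cite{Sinkinson} studied the mod $p$ cohomology for general $n$, and no novelty is claimed here for the bare mod $p$ cohomology algebras. The closest results we know are the calculation of the Morava $K$-theory and $BP$-cohomology of these spaces by Kashiwabara and Wilson~\cite{KW}, and Powell's calculation~\cite{Powell} of the $\BPn{n}$-cohomology of elementary abelian groups. Both answers have a part coming from $BP$ and an Eilenberg--Mac Lane part, and Powell identifies his $v_n$-torsion with the image of $Q_0 \cdots Q_n$. Computing a Hopf ring through Brown--Gitler spectra is Goerss's method~\cite{Goerss}, carried out for $ko$ by Pearson~\cite{Pearson}. Related Ext groups over the $Q_j$ occur in work of Culver~\cite{Culver} and Lee~\cite{Lee}.

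\section{Cocycles and Dieudonn\'e modules}

\begin{defn}\label{def:cocycle}
Let $\sum \alpha_{ij} x^i y^j$ be the formal group law of $BP$, let $X$ be $BP$ or $M$, and let $l \ge 1$. An \emph{$X$-cocycle of order $l$} over a $\Zp$-algebra $A$ is a family of power series $f_c \in A[[x_1, \ldots, x_{l+r}]]$, indexed by $r \ge 0$ and $c \in \pi_{2r} X$, with these properties:
\begin{enumerate}
\item each $f_c$ is symmetric, and equals $1$ when any variable is set to $0$;
\item $f_{c + c'} = f_c f_{c'}$;
\item $\displaystyle f_c(x + y, \mathbf{z}) = \prod_{i + j \ge 1} f_{\alpha_{ij} c}(\underbrace{x, \ldots, x}_i, \underbrace{y, \ldots, y}_j, \mathbf{z})$.
\end{enumerate}
The product converges by (1). These families form an affine group scheme $C^l(X)$ over $\Zp$.
\end{defn}

\begin{rem}
The same definition can be made for the law $x + y + uxy$ over $\Z[u]$. Then (3) says that $f_{u^{r+1}}$ is the coboundary of $f_{u^r}$, and the symmetry of $f_u$ is the $2$-cocycle condition on $f_1$. One recovers the scheme $C^l(\G_a; \G_m)$ of \cite{AHS,HLP}.
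\end{rem}

Wilson~\cite{W1} showed that $H_*(\ul{BP}_k; \Zp)$ is torsion-free. It is polynomial on even classes for even $k$, and exterior on odd classes for odd $k$.

\begin{lem}\label{lem:RW}
We have $\OO(C^l(BP)) = H_*(\ul{BP}_{2l}; \Zp)$. The Hopf algebra $\OO(C^l(M))$ is the cokernel of the maps induced on $\Zp$-homology by $v_j: \ul{BP}_{2l + 2p^j - 2} \to \ul{BP}_{2l}$, for $j > n$.
\end{lem}
\begin{proof}
Let $b(x)$ be the generating series of the classes carried by the orientation $\mathbb{C}\mathrm{P}^\infty \to \ul{BP}_2$. By \cite{RW}, the homology of the even spaces of $BP$ is the Hopf ring generated over $\Zp[BP^*]$ by the coefficients of $b(x)$, with $b(0) = [0]$, subject only to the relation that $b(x+y)$ is the $*$-product of the series $[\alpha_{ij}] \circ b(x)^{\circ i} \circ b(y)^{\circ j}$.

Its part of index $2l$ is therefore generated as a $*$-algebra by the coefficients of the series $f_c = [c] \circ b(x_1) \circ \cdots \circ b(x_{l+r})$. The Hopf ring axioms impose (1) and (2), and the $\circ$-multiples of the defining relation impose (3). The subscheme $C^l(M)$ is cut out by the equations $f_{v_j c} = 1$ for $j > n$, which gives the second claim.
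\end{proof}

\begin{thm}\label{thm:cited}
We will use the following known facts.
\begin{enumerate}
\item Connected graded bicommutative Hopf algebras over $\F_p$ form an abelian category. It has a faithful exact Dieudonn\'e functor $D = \bigoplus_{m \ge 1} D_m$, and for odd $m$ the group $D_m H$ consists of the primitives of degree $m$. There is a natural Frobenius operator $\Fr$ on $DH$, which vanishes if all $p$th powers in positive degrees do, and $DH/\Fr DH$ is the space $\Ind H$ of indecomposables.
\item For each $m \ge 1$ there is a finite $p$-torsion spectrum $B_m$, a Brown--Gitler spectrum, with an isomorphism $D_{2m} H_* \ul{X}_k \cong \pi_{2m-k}(X \wedge B_m)$ natural in the spectrum $X$.
\item If $Y$ is a simply connected infinite loop space of finite type, then every odd-degree primitive of $H_* Y$ is the suspension of a class in $\Ind H_* \Omega Y$.
\end{enumerate}
\end{thm}
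\begin{proof}
The first is Schoeller's theory~\cite{Schoeller} and the second is the theorem of Goerss, Lannes, and Morel~\cite{GLM}. Both are reviewed in \cite{Goerss}. For the third, see Clark~\cite{Clark}.
\end{proof}

\section{Calculations with the Milnor primitives}

\subsection{The Dieudonn\'e module of $K(\F_p, q)$}

\begin{defn}
Let $\Lambda$ be the free $\F_p[b_0, b_1, \ldots]$-module on the exterior monomials in $e, a_0, a_1, \ldots$. Each monomial has a \emph{degree} and an \emph{index}, determined by
\[|e| = (1, 1), \qquad |a_i| = (2p^i, 1), \qquad |b_i| = (2p^i, 2).\]
Its \emph{Cartan degree} is the number of $a_i$ in it. We write $\Lambda_q$ for the part of index $q$ and $\Lambda^s$ for the part of Cartan degree $s$. For $\epsilon \in \{0, 1\}$, let $\Lambda(\epsilon)$ be spanned by the monomials in all the $b_i$ and the $a_i$ with $i \ge \epsilon$. Thus $\Lambda(0)$ is the part of even degree. We put $b_i = 0$ for $i < 0$.
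\end{defn}

Let $\A$ be the Steenrod algebra. By Cartan and Serre, $H^* K(\F_p, q)$ is generated by its primitives, which form the free unstable module $P(q) = \A \iota_q$. Let $\Phi$ denote the $p$th power map on classes of \emph{even} degree, also when $p = 2$. It is injective on the even part of $P(q)$.

\begin{lem}\label{lem:EM}
For $q \ge 1$ we have $D H_* K(\F_p, q) = P(q)^\vee = \Lambda_q$. Up to signs, which play no role below:
\begin{enumerate}
\item On classes of even degree, the homology suspension is multiplication by $e$.
\item The map $Q_j: K(\F_p, q) \to K(\F_p, q + 2p^j - 1)$ induces $\sum_i b_{i-j}^{p^j}\, \partial/\partial a_i$.
\item The Bockstein $\beta$ is dual to $e\, \partial/\partial a_0$, where $e^2$ is read as $b_0$.
\item $\Phi$ is dual to the map $V$ which kills each monomial divisible by $e$, $a_0$, or $b_0$, and lowers all subscripts by one in the other monomials.
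\item The annihilator $P(q)^{>0}$ of $\Lambda_q^0$ is $\A \beta \A \iota_q$.
\end{enumerate}
\end{lem}
\begin{proof}
This is classical; see \cite[Section 8]{W3}. Since the cohomology is primitively generated, $\Fr = 0$ and $D = \Ind = P(q)^\vee$. Stabilization embeds this in the dual Steenrod algebra as the span of the Milnor monomials $\prod \xi_i^{r_i} \prod \tau_i^{\epsilon_i}$ with $2\sum r_i + \sum \epsilon_i \le q$. (At $p = 2$, read $\xi_i^2$ for $\xi_i$ and $\xi_{i+1}$ for $\tau_i$.) Write $b_i$ for $\xi_i$ and $a_i$ for $\tau_i$, and bring the index up to $q$ with powers of $b_0$ and at most one $e$.

Then (1) is immediate. Statements (2), (3), and (5) follow from Milnor's coproduct, in which $\psi \tau_i = \tau_i \otimes 1 + \sum_j \xi_{i-j}^{p^j} \otimes \tau_j$. For (4), each monomial is represented by the corresponding $\circ$-product of classes from $K(\F_p, 1)$ and $\mathbb{C}\mathrm{P}^\infty$, and the Verschiebung preserves $\circ$-products.
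\end{proof}

\subsection{A determinantal calculation}

Let $S^i$ be the space of forms of degree $i$ in variables $q_0, \ldots, q_n$, and let $\Gamma^i$ be its dual.

\begin{thm}\label{thm:EN}
For $\epsilon \in \{0, 1\}$ and $s \ge 0$, the complex
\[\cdots \to \Lambda(\epsilon)^{s+n+2} \otimes \Gamma^1 \to \Lambda(\epsilon)^{s+n+1} \xrightarrow{\,Q\,} \Lambda(\epsilon)^s \to \Lambda(\epsilon)^{s-1} \otimes S^1 \to \cdots \to \Lambda(\epsilon)^0 \otimes S^s,\]
whose unlabeled maps are $\sum_{j \le n} Q_j \otimes q_j$, is exact except at its last term.
\end{thm}
\begin{proof}
The complex is the union over large $N$ of the subcomplexes involving only subscripts less than $N$. By Lemma~\ref{lem:EM}(2), such a subcomplex is the Eagon--Northcott--Buchsbaum--Rim complex $\mathcal{C}^s$ of the matrix
\[\left(b_{i-j}^{p^j}\right), \qquad 0 \le j \le n, \quad \epsilon \le i < N,\]
over $\F_p[b_0, \ldots, b_{N-1}]$. For an $f \times g$ matrix over a noetherian ring, with $f \le g$, these complexes are resolutions as soon as the ideal of maximal minors has depth at least $g - f + 1$ \cite[Theorem A2.10]{Eisenbud}. Here $g - f + 1 = N - n - \epsilon$, and depth is codimension. So we must show that the locus where the rows are dependent has dimension at most $n + \epsilon$.

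Work over $\overline{\F}_p$. A dependence has the form $(0, \ldots, 0, 1, c_{r+1}, \ldots, c_n)$, with the $1$ in some position $r$, and it says that
\[b_{i-r}^{p^r} = -\sum_{j > r} c_j b_{i-j}^{p^j} \qquad \text{for } \max(\epsilon, r) \le i < N.\]
Each equation determines $b_{i-r}$ from the $c_j$ and the earlier $b$'s. The undetermined quantities are the $n - r$ numbers $c_j$, the last $r$ of the $b$'s, and also $b_0$ when $r = 0$ and $\epsilon = 1$. There are at most $n + \epsilon$ of them.
\end{proof}

\begin{cor}\label{cor:koszul}
Let $\HH(n)$ be the homology of $\Lambda(0)[q_0, \ldots, q_n]$ under the differential $\sum_j q_j Q_j$.
\begin{enumerate}
\item An element of $\Lambda(\epsilon)^{>0}$ killed by $Q_0, \ldots, Q_n$ lies in $Q\Lambda(\epsilon)$.
\item An element of $\Lambda(\epsilon)^{>n}$ killed by $Q$ lies in $\sum_{j \le n} Q_j \Lambda(\epsilon)$.
\item In Cartan degree zero, $\HH(n)$ is
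\[\HH(n)^0 = \F_p[b_0, b_1, \ldots][q_0, \ldots, q_n] \Big/ \Big(\sum_{j \le n} q_j b_{i-j}^{p^j} : i \ge 0\Big).\]
In Cartan degree $s > 0$ it is $Q\Lambda(0)^{s+n+1}$, placed in $q$-degree zero.
\item The kernel of $q_n$ on $\HH(n)$ lies in $q$-degree zero and is contained in $Q\Lambda(0)$.
\end{enumerate}
\end{cor}
\begin{proof}
The first three restate parts of Theorem~\ref{thm:EN}. Setting $q_n = 0$ gives an exact sequence $\HH(n-1)^{s+1} \to \HH(n)^s \xrightarrow{q_n} \HH(n)^s$. By (3), the first group consists of classes $Q_0 \cdots Q_{n-1} z$ in $q$-degree zero. (For $n = 0$ this holds trivially, with $\HH(-1) = \Lambda(0)$.) The connecting map applies $Q_n$ to such a class.
\end{proof}

\section{The Adams spectral sequence}

We have $H^* \BPn{j} = \A/\A(Q_0, \ldots, Q_j)$ by \cite[Proposition 1.7]{W2}, where $\BPn{-1} = H\F_p$. Hence the connecting map $\BPn{j-1} \to \Sigma^{2p^j-1} \BPn{j}$ sends the generator in cohomology to a unit multiple of $Q_j$. We take $\partial$ to be the composite of these maps for $0 \le j \le n$, rescaled by a unit, so that
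\[\rho \partial = Q, \qquad v_n \partial = 0.\]
Write $\DD(X) = \bigoplus_{m \ge 1} \pi_*(X \wedge B_m)$. By Theorem~\ref{thm:cited}(2), this is the even-degree part of $\bigoplus_k D H_* \ul{X}_k$. In particular, $\DD(H\F_p)$ is $\Lambda(0)$ with its constants omitted, and we omit them for the rest of this section.

\begin{thm}\label{thm:even}
The following hold.
\begin{enumerate}
\item $\DD(M) = \pi \DD(BP) + \partial \Lambda(0)^{>n+1}$.
\item The kernel of $\pi: \DD(BP) \to \DD(M)$ is $\sum_{j > n} v_j \DD(BP)$.
\item The image of $\partial$ is the $v_n$-power torsion of $\DD(M)$, and $\rho$ is injective on it.
\item $\rho\pi \DD(BP) \subseteq \Lambda^0$, and $\partial \Lambda(0)^{n+1} \subseteq \pi \DD(BP)$.
\end{enumerate}
\end{thm}
\begin{proof}
Consider the mod $p$ Adams spectral sequences of $BP \wedge B_m$ and $M \wedge B_m$. The homotopy groups are finite in each degree, so the spectral sequences converge with finite filtrations. By change of rings, the sum over $m$ of the $E_2$-pages for $M$ is $\HH(n)$. The Adams filtration is the $q$-degree, the edge map is $\rho$, and $v_j$ is detected by a unit multiple of $q_j$.

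For $BP$ we get the same complex with all of the variables $q_j$. Fix $m$ and choose $r$ with $p^r > m$. Then $Q_j = 0$ in degree $2m$ for all $j \ge r$. So in that degree the $E_2$-page is $\HH(r)[q_{r+1}, \ldots]$, and by Corollary~\ref{cor:koszul}(3) it is concentrated in Cartan degree zero. It lies in even stems and collapses. This also proves the first half of (4).

The $E_2$-page for $BP$ maps onto $\HH(n)^0$, with kernel generated by the $q_j$ for $j > n$. Thus $\HH(n)^0$ consists of permanent cycles. The rest of $\HH(n)$ consists of the classes $Qz = \rho(\partial z)$ in filtration zero, with $z \in \Lambda(0)^{>n+1}$, and these are permanent cycles too. So the spectral sequence for $M$ collapses, and (1) follows by induction on the filtration.

If $\pi x = 0$, the leading term of $x$ maps to zero in $\HH(n)^0$. We can therefore raise the filtration of $x$ by subtracting an element of $\sum_{j>n} v_j \DD(BP)$. Repeating this proves (2).

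Let $x \ne 0$ be $v_n$-power torsion, with leading term $\bar x$. Some power of $q_n$ kills $\bar x$. By Corollary~\ref{cor:koszul}(4), $q_n$ is injective in positive filtration, so $q_n \bar x = 0$. Hence $\bar x$ has filtration zero, and $\rho x = Qz \ne 0$ for some $z$. Thus $\rho$ is injective on the torsion. Since $x - \partial z$ is torsion and is killed by $\rho$, we get $x = \partial z$. This proves (3).

Finally, take $z \in \Lambda(0)^{n+1}$ and write $\partial z = \pi x + \partial z'$ as in (1). Applying $\rho$ and comparing Cartan degrees gives $Qz' = 0$. So $\partial z' = 0$ by (3).
\end{proof}

\section{The calculation of $\spec H_* \ul{M}_k$}

From now on $k \ge 2$, so that $\ul{BP}_k$ and $\ul{M}_k$ are simply connected.

\begin{thm}\label{thm:amalgam}
The Hopf algebra $H_* \ul{M}_k$ is generated by $R_k$ and $T_k$. The map $\rho$ identifies $DT_k$ with $Q\Lambda_{k-d}$, and $DR_k = \rho^{-1} \Lambda^0_k$. Consequently
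\[H_* \ul{M}_k \cong R_k \otimes_{R_k \cap T_k} T_k, \qquad D(R_k \cap T_k) \cong Q\Lambda^{n+1}_{k-d}.\]
The last group is the part of index $k$ in $J \oplus eJ$, where $J \subseteq \F_p[b_0, b_1, \ldots]$ is the ideal of maximal minors of the matrix $(b_{i-j}^{p^j})$, for $0 \le j \le n$ and $i \ge 0$.
\end{thm}
\begin{proof}
We claim that in every degree,
\[DH_* \ul{M}_k = DR_k + \partial \Lambda_{k-d}, \qquad \ker \partial = \ker Q, \qquad \rho DR_k \subseteq \Lambda^0, \qquad \partial \Lambda^{n+1}_{k-d} \subseteq DR_k.\]
In even degrees this is Theorem~\ref{thm:even}. In degree $1$ there is nothing to prove. In higher odd degrees every class is the suspension of a class of even degree, by Theorem~\ref{thm:cited}(3) and Lemma~\ref{lem:EM}(1). Suspension commutes with $\pi$, $\partial$, and $\rho$, and it is injective on $\Lambda(0)$. So the four claims follow from their even-degree versions in index $k-1$.

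Suppose that $x = x' + \partial z$, with $x' \in DR_k$, satisfies $\rho x \in \Lambda^0$. Then $Q$ kills every Cartan component of $z$ other than the one in $\Lambda^{n+1}$. Hence $\partial$ kills those components as well, and $x \in DR_k$.

An object of an abelian category that is the sum of two subobjects is their pushout over their intersection, and pushouts of bicommutative Hopf algebras are tensor products. Lastly, $Q(a_{i_0} \cdots a_{i_n})$ is, up to sign, the minor on the columns $i_0, \ldots, i_n$.
\end{proof}

\begin{cor}\label{cor:test}
A sub-Hopf algebra $S \subseteq H_* \ul{M}_k$ lies in $R_k$ if and only if the classes in $\rho^* P(k)^{>0}$ vanish on it.
\end{cor}
\begin{proof}
These classes are primitive, so they vanish on $S$ exactly when $\rho$ carries $DS$ into $\Lambda^0_k$.
\end{proof}

\begin{thm}\label{thm:evenspace}
Let $k = 2l$.
\begin{enumerate}
\item $R_k = \OO(C^l(M)) \otimes \F_p$.
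\item The dual of $R_k$ is $H^* \ul{M}_k / I$, where $I$ is the smallest ideal that contains the odd classes and is closed under $\A$.
\item $T_k$ is the Hopf algebra kernel of $H_* \ul{M}_k \to H_* \ul{v_n^{-1} M}_k$. As an algebra, $H_* \ul{M}_k$ is the tensor product of $T_k$ with a polynomial algebra.
\end{enumerate}
\end{thm}
\begin{proof}
Since $H_* \ul{BP}_k$ is even, Theorem~\ref{thm:even}(2) identifies $R_k$ with the mod $p$ reduction of the cokernel in Lemma~\ref{lem:RW}. This is (1).

The annihilator of $R_k$ is the kernel of $\pi^*: H^* \ul{M}_k \to H^* \ul{BP}_k$, so it contains $I$. By Corollary~\ref{cor:test} and Lemma~\ref{lem:EM}(5), it is generated as an ideal by the classes $\theta \beta \theta' \rho^* \iota_k$ with $\theta, \theta' \in \A$. One of $\theta' \rho^* \iota_k$ and $\beta \theta' \rho^* \iota_k$ has odd degree, so each generator lies in $I$. This is (2).

In even degrees, the kernel in (3) is given by Theorem~\ref{thm:even}(3). In odd degrees $DR_k = 0$, so all of $DH_* \ul{M}_k$ lies in $DT_k$, which maps to zero because $v_n \partial = 0$. The target has no nilpotents. For $n = 0$ it is trivial, and for $n > 0$ it is polynomial, by the theorem of Hopkins and Hunton~\cite{HH} on the even spaces of Landweber exact spectra. By Borel's structure theorem $H_* \ul{M}_k /\!/ T_k$ is polynomial, and lifting its generators gives the splitting.
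\end{proof}

\begin{thm}\label{thm:oddspace}
If $k$ is odd, then $R_k$ is the exterior algebra on the suspension of $\Ind R_{k-1}$.
\end{thm}
\begin{proof}
The algebra $H_* \ul{BP}_k$ is exterior on suspension classes, so $R_k$ is exterior on the image of the composite $\Ind R_{k-1} \to \Ind H_* \ul{M}_{k-1} \to H_* \ul{M}_k$. We show that both maps are injective. Since $\Fr$ vanishes on $DT_{k-1}$, Theorem~\ref{thm:amalgam} gives $\Fr DH_* \ul{M}_{k-1} = \Fr DR_{k-1}$. This handles the first.

For the second, it is enough that the bar spectral sequence $\Tor^{H_* \ul{M}_{k-1}}(\F_p, \F_p) \Rightarrow H_* \ul{M}_k$ collapse. By Theorem~\ref{thm:evenspace}(3), its $E^2$-page is generated by classes of filtration one and by $\Tor^{T_{k-1}}(\F_p, \F_p)$. If $T_{k-1}$ is nontrivial, the surjection $H_* K(\F_p, k-1-d) \to T_{k-1}$ has an algebra section, because both sides are tensor products of exterior algebras and polynomial algebras truncated at height $p$. It is therefore surjective on $\Tor$. The bar spectral sequence of $K(\F_p, k-1-d)$ collapses \cite[Section 8]{W3}, so all the generators are permanent cycles.
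\end{proof}

\section{Bocksteins and the calculation of $H_*(\ul{M}_k; \Zp)$}

Let $L = \ker V$ be the span of the monomials divisible by $e$, $a_0$, or $b_0$. Then $L_q$ is dual to $\bar P(q) = P(q)/\Phi P(q)$. We write $\beta$ also for the dual of the Bockstein. The operators $Q_j$ commute with $V$ and, up to sign, with $\beta$.

\begin{lem}\label{lem:beta}
The following hold.
\begin{enumerate}
\item The complex $(L, \beta)$ is acyclic, and $\beta L = e\Lambda(1) \oplus b_0 \Lambda(1)$.
\item $Q\Lambda \cap L = QL$.
\item The complex $(QL, \beta)$ is exact in positive Cartan degrees, and $\beta QL = eQ\Lambda(1) \oplus b_0 Q\Lambda(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $L = b_0\Lambda(1) \oplus e\Lambda(1) \oplus a_0\Lambda(1) \oplus ea_0\Lambda(1)$. The map $\beta$ kills the first two summands and carries the last two isomorphically onto them. This is (1).

For (2), suppose that $Qz \in L$. We may assume that $z \in \Lambda^{>n}$. Then $Vz \in \Lambda(0)^{>n}$ is killed by $Q$, so $Vz = \sum Q_j w_j$ with $w_j \in \Lambda(0)$, by Corollary~\ref{cor:koszul}(2). Choose $w_j'$ with $Vw_j' = w_j$. Then $z - \sum Q_j w_j'$ lies in $L$, and $Q$ sends it to $Qz$.

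The formula in (3) follows from (1), as $\beta QL = Q \beta L$. By (1) again, a homogeneous cycle in $QL$ is $ey$ or $b_0 y$ for some $y \in \Lambda(1)$. The cycle is killed by $Q_0, \ldots, Q_n$, and hence so is $y$. If its Cartan degree is positive, then $y \in Q\Lambda(1)$ by Corollary~\ref{cor:koszul}(1) with $\epsilon = 1$.
\end{proof}

We take $\EE(m)$ to be the direct sum of $\Zp$ and the two-term free resolutions of its cyclic homology groups.

\begin{lem}\label{lem:elementary}
For a space $Z$ and a class $u \in H^m Z$ with $m \ge 1$, there is a cochain map $\phi_u: \EE(m)^\vee \to C^*(Z; \Zp)$. On mod $p$ cohomology it sends a basis to $1$ and, for $j \ge 1$, to
\begin{align*}
&u(\beta u)^{j-1}, \quad (\beta u)^j && \text{if $m$ is odd,} \\
&u^j, \quad u^{j-1} \beta u + \eta_j && \text{if $m$ is even.}
\end{align*}
Here $\eta_j = u^{j-2} \operatorname{Sq}^m \beta u$ if $p = 2$ and $j$ is even, and $\eta_j = 0$ otherwise.

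Now let $Z$ be a connected infinite loop space of finite type. Let $P \subseteq H^* Z$ be a graded space of primitives, closed under $p$th powers, with $\Phi$ injective on its even part. Suppose that $u_\alpha \in P$ are classes such that $\A \beta u_\alpha \subseteq P$ and $\{u_\alpha, \beta u_\alpha\}$ is a basis of $P/\Phi P$. Then, for any choice of the maps $\phi_{u_\alpha}$, their cup product
\[\bigotimes_\alpha \EE(|u_\alpha|)^\vee \to C^*(Z; \Zp)\]
is injective on mod $p$ cohomology, with image the sub-Hopf algebra generated by $P$.
\end{lem}
\begin{proof}
A relation $\beta_r x = y$ in the Bockstein spectral sequence provides integral cochains representing $x$ and $y$ with $\delta \tilde x = p^r \tilde y$. This holds for any representative $y$, since we may alter $\tilde x$ by multiples of $p$. For odd $m$ we use $\beta(u (\beta u)^{j-1}) = (\beta u)^j$.

For even $m$ we use Browder's formula~\cite{Browder} (see also \cite[Proposition 6.8]{May}). For $x$ of even degree it reads $\beta_{r+1}(x^p) = x^{p-1} \beta_r x$, except that $\beta_2(x^2) = x \beta x + \operatorname{Sq}^{|x|} \beta x$ when $p = 2$. Together with the Leibniz rule, it shows that if $p^i$ exactly divides $j$, then $\beta_{i+1}(u^j)$ is a unit multiple of $u^{j-1} \beta u + \eta_j$. This defines $\phi_u$.

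The Hopf algebra generated by $P$ is its restricted enveloping algebra~\cite{MM}. The classes $u_\alpha$ and $\beta u_\alpha$, together with the iterated $p$th powers of the even ones, form a basis of $P$. By the Poincar\'e--Birkhoff--Witt theorem, the monomials in the $u_\alpha$ and $\beta u_\alpha$ in which each odd class occurs at most once form a basis of the enveloping algebra. This basis is adapted to the filtration by the number of primitive factors. When $\eta_j$ is present it has lower filtration than $u^{j-2} \cdot u \cdot \beta u$, so adding these corrections still gives a basis.
\end{proof}

\begin{thm}\label{thm:integral}
Let $c_{m,k}$ be the dimension of $eQ\Lambda(1) \oplus b_0 Q\Lambda(1)$ in degree $m$ and index $k$. There is an equivalence
\[\mathbf{S} \otimes \bigotimes_m \EE(m)^{\otimes c_{m,k}} \xrightarrow{\ \simeq\ } C_*(\ul{M}_k; \Zp),\]
where $\mathbf{S}$ is a free graded module whose map to $C_*(\ul{M}_k; \Zp)$ factors through $C_*(\ul{BP}_k; \Zp)$.
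\end{thm}
\begin{proof}
Write $Y = \ul{M}_k$. If $k \le d$, then all $c_{m,k}$ vanish and $H_* Y = R_k$, so we only need to lift a basis to $H_*(\ul{BP}_k; \Zp)$. Assume that $k > d$, and write $K = K(\F_p, k-d)$.

\emph{Step 1: choice of classes.} Give $P(k)$ the grading dual to Cartan degree. The map $\Phi$ preserves it and $\beta$ raises it by one. Let $N = Q^* P(k) \subseteq P(k-d)$, graded as a quotient of $P(k)$. It is dual to $Q\Lambda_{k-d}$. By Lemma~\ref{lem:beta}(2), the quotient $\bar N = N/\Phi N$ is dual to $QL_{k-d}$ and embeds in $\bar P(k-d)$.

Choose classes $w_\alpha \in P(k)$, homogeneous for degree and Cartan degree, such that the $\beta Q^* w_\alpha$ form a basis of $\beta \bar N$. By Lemma~\ref{lem:beta}(3), there are $c_{m,k}$ of them in degree $m$. The classes $Q^* w_\alpha$ and $\beta Q^* w_\alpha$ are linearly independent in $\bar N$. By the exactness in that lemma, those of positive Cartan degree form a basis of $\bar N^{>0}$.

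Let $W \subseteq P(k)$ be spanned by $P(k)^{>0}$, the $w_\alpha$, and the iterated $p$th powers of the even $w_\alpha$. Put
\[P = \rho^* W \subseteq H^* Y, \qquad u_\alpha = \rho^* w_\alpha.\]

\emph{Step 2: $\partial^*$ is injective on $P$.} Suppose that $w \in W$ and $Q^* w = 0$. The iterated powers of the $Q^* w_\alpha$ are linearly independent in $P(k-d)$, so the component of $w$ in Cartan degree zero vanishes. Then $\rho^* w$ vanishes on $R_k$ by Corollary~\ref{cor:test}. It vanishes on $T_k$ by assumption. It is primitive, and these two subalgebras generate $H_* Y$, so $\rho^* w = 0$.

Thus $P \cong Q^* W$. It follows that $\Phi$ is injective on the even part of $P$, and that $\{u_\alpha, \beta u_\alpha\}$ is a basis of $P/\Phi P$. By Lemma~\ref{lem:EM}(5), $\A \beta u_\alpha \subseteq P$. When $p = 2$, the square of an odd class $w \in W$ is $\beta \operatorname{Sq}^{|w|-1} w \in P(k)^{>0}$. So $P$ is closed under all $p$th powers.

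Put $\EE = \bigotimes_\alpha \EE(|u_\alpha|)$. Lemma~\ref{lem:elementary} now gives a map $\phi: \EE^\vee \to C^*(Y; \Zp)$. On mod $p$ cohomology it is an isomorphism onto the sub-Hopf algebra $\mathcal{E}$ generated by $P$.

\emph{Step 3: $\phi$ has a retraction.} By Lemma~\ref{lem:beta}(1), $\bar P(k-d)$ is acyclic for $\beta$. We can therefore enlarge the family $\partial^* u_\alpha = Q^* w_\alpha$ to one which, together with its Bocksteins, is a basis of $\bar P(k-d)$. Apply Lemma~\ref{lem:elementary} to $K$ and $P(k-d)$, using the maps $\partial^* \phi_{u_\alpha}$ for the original members of the family.

We obtain a map $\EE^\vee \otimes (\EE')^\vee \to C^*(K; \Zp)$, where $\EE'$ is another product of the complexes $\EE(m)$. It is an equivalence mod $p$, and hence an equivalence, since the cohomology is finitely generated in each degree. As $\Zp$ is a summand of $\EE'$, the map $\partial^* \phi$ has a retraction in the derived category. So does $\phi$. Dually, $C_*(Y; \Zp) \to \EE$ has a section $\sigma$.

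\emph{Step 4: the complement is free.} Let $S$ be the Hopf algebra kernel of $H_* Y \to \mathcal{E}^\vee$. Since $P$ contains $\rho^* P(k)^{>0}$, Corollary~\ref{cor:test} gives $S \subseteq R_k$. Lift a basis of $S$ to the torsion-free homology $H_*(\ul{BP}_k; \Zp)$. This gives a map $\mathbf{S} \to C_*(Y; \Zp)$ from a free graded module.

Its Pontryagin product with $\sigma$ is a map $\mathbf{S} \otimes \EE \to C_*(Y; \Zp)$. On mod $p$ homology this is the $S$-linear map $S \otimes \mathcal{E}^\vee \to H_* Y$ determined by a linear section of $H_* Y \to \mathcal{E}^\vee = H_* Y /\!/ S$. That is an isomorphism, because $H_* Y$ is free over $S$ \cite[Theorem 4.4]{MM}. Both complexes have finitely generated homology in each degree, so the map is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) is Theorem~\ref{thm:amalgam}, and the mod $p$ statements of (2) are Theorems~\ref{thm:evenspace} and~\ref{thm:oddspace}.

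In Theorem~\ref{thm:integral}, the positive-degree homology of each $\EE(m)$ is torsion. So $\mathbf{S}$ is $H_*(\ul{M}_k; \Zp)$ modulo torsion, and its ranks are as stated in (3). The left half of the complex in Theorem~\ref{thm:EN} resolves $Q\Lambda(1)^{s+n+1}$. The Hilbert series of $\Lambda(1)^r$ is $\lambda_r$, and $Q_j$ raises the index by $2p^j - 1$. Hence $Q\Lambda(1)^{s+n+1}$ has Hilbert series $y^d \sum_i (-1)^i h_i \lambda_{n+1+s+i}$, which gives the formula for $c_{m,k}$.

Finally, let $k = 2l$. By Lemma~\ref{lem:RW}, $\pi_*$ factors through a map $\OO(C^l(M)) \to H_*(\ul{M}_k; \Zp)$. Rationally, both sides are the symmetric algebra on $\Sigma^k M_* \otimes \mathbb{Q}$, so this map is injective modulo torsion. It is surjective modulo torsion because $\mathbf{S}$ comes from $\ul{BP}_k$.
\end{proof}

\begin{cor}\label{cor:exponent}
The homology $H_*(\ul{M}_k; \Zp)$ is torsion-free for $k \le 2\nu$. Its torsion has exponent exactly $p$ for $k = 2\nu + 1$. It has elements of every order $p^r$ for $k \ge 2\nu + 2$.
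\end{cor}
\begin{proof}
The group $Q\Lambda(1)$ vanishes in index less than $d + n + 1 = 2\nu$. In index $2\nu + s$ it contains $Q(a_1 \cdots a_{n+1+s})$, which is nonzero because the minor on the columns $1, \ldots, n+1$ is $\pm b_1^\nu$ modulo $b_0$. So factors $\EE(m)$ with $m$ odd occur exactly when $k \ge 2\nu + 1$, and factors with $m$ even occur exactly when $k \ge 2\nu + 2$.
\end{proof}

\section{Outro}

We close by comparing these results with the cases that prompted the question, and by recording what they leave open.

\begin{rem}
Take $p = 2$ and $n = 1$, so that $\ul{M}_{2l}$ is $BU\langle 2l \rangle_{(2)}$ and $\nu = 3$. The first element of $Q\Lambda(1)$ is the minor $b_1^3 + b_0^2 b_2$. For $l \ge 4$, its multiple by $b_0^{l-3}$ contributes a factor $\EE(2l+6)$, and hence an odd cohomology class in degree $2l + 7$. This is the degree of the class $\operatorname{Sq}^7 \operatorname{Sq}^3 \iota_{2l-3}$ singled out in \cite{HLP}. Theorem~\ref{thm:evenspace} shows that the remedy proposed there works at every prime and height.
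\end{rem}

\begin{rem}
At height two, $tmf_1(3)_{(2)}$ is a form of $\BPn{2}$ \cite{LN}, and $tmf_{(p)}$ is a sum of suspensions of $\BPn{2}$ for $p \ge 5$ \cite{Lee}. So Theorem~\ref{main} gives the integral homology of the simply connected deloopings of both. For $tmf_1(3)_{(2)}$, torsion first appears in the $15$th space, and it is unbounded from the $16th$ on.
\end{rem}

\begin{rem}
The Hopf algebra $T_k$ is first nontrivial at $k = 2\nu$. By Corollary~\ref{cor:koszul}(2), $Q$ is injective on $\Lambda^{n+1}_{n+1}$. So $DT_{2\nu}$ has as a basis the classes $\partial(a_{i_0} \cdots a_{i_n})$ with $i_0 < \cdots < i_n$, and it is the $(n+1)$st exterior power of the Dieudonn\'e module of $\G_a$. Theorem~\ref{thm:evenspace} says that $T_{2\nu}$ accounts for all of the nilpotence in $\OO(C^\nu(M)) \otimes \F_p$. This is the analogue at height $n$ of the role played by the Weil pairing of a cubical structure~\cite{AS}.
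\end{rem}

\begin{rem}
Our results concern ordinary homology, whose formal group is additive. Together with the Morava $K$-theory calculation of \cite{KW}, they cover coefficient fields of every height. They do not determine $MU_* \ul{M}_k$ for $k > 2\nu$, a problem which includes the complex bordism of the spaces $K(\Z, k)$. We have also not shown that $\OO(C^l(M)) \to H_*(\ul{M}_{2l}; \Zp)$ is injective on torsion.
\end{rem}

\end{document}
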